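\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ee}{\varepsilon}
\newcommand{\csp}{\overline{\rm sp}\,}

\title[A short proof of separable reduction in Asplund spaces]
{A short proof of the separable reduction of Fr\'echet subdifferentials in Asplund spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

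\begin{document}

\begin{abstract}
C\'uth and Fabian characterized Asplund spaces by rich families of separable
subspaces of $X\times X^*$, and deduced an isometric separable reduction of
Fr\'echet subdifferentials. We give short proofs of both theorems. No selection
theorem, no Simons' lemma and no models from logic are used. The link between
$X$ and $X^*$ is obtained by recording where a decreasing chain of weak$^*$
compact sets still decreases after restriction to a subspace.
\end{abstract}

\maketitle

\section{Introduction}

Questions on Fr\'echet (sub)differentiability have been reduced to separable
subspaces since the work of D.~Gregory (see \cite{ph}), D.~Preiss \cite{pr}, and
M.~Fabian and N.~V.~Zhivkov \cite{fz}; a treatment by rich families is in
\cite{fi}. For an Asplund space $X$, M.~C\'uth and M.~Fabian \cite{cf} made the
reduction exact. Their paper has two main theorems. The first,
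\cite[Theorem~2.3]{cf}, characterizes the Asplund property by a rich family of
products $V\times Y\subset X\times X^*$ for which restriction identifies $Y$ with
$V^*$. The second, \cite[Theorem~3.1]{cf}, makes this identification respect the
Fr\'echet subdifferential of an arbitrary given function.

The earlier proofs known to us are expensive at two places. The first is the
construction of an Asplund generator, which assigns countable subsets of $X^*$
to countable subsets of $X$. It starts from the selection theorem of
J.~E.~Jayne and C.~A.~Rogers \cite{jr}. It continues either with Simons' lemma,
as in \cite{fg}, or with Ch.~Stegall's argument in the space $C(B_{X^*})$, worked
out in \cite{cf1}. (The related approach by $\sigma$-fragmented selectors
\cite{cmo} also uses Simons' lemma.) The second is the proof that the
subspaces suitable for a given function form a rich family. In
\cite[Section~3]{cf} this takes two rounds of estimates of difference quotients on
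annuli. With suitable models one round suffices \cite[Theorem~4.9]{cf}, but a
further theorem is then needed to return to rich families; see
\cite[Section~5]{cf} and the later papers \cite{c,ccs}.

Here both steps are replaced. The generator is given by the single formula
\eqref{e:G}, and its properties follow from compactness. The subgradient
inequality is expressed by distances to closed sets. These are automatically
$1$-Lipschitz, so nothing has to be estimated. Besides the Hahn--Banach and
Alaoglu theorems, we quote only the textbook fact that a Banach space is Asplund
if its separable subspaces have separable duals. As in \cite{cf}, it serves for
the easy implication (iv)$\Rightarrow$(i) of Theorem~\ref{t:structure}, and we use
it nowhere else.

Section~2 contains the background on rich families and proves the structural
theorem (Theorem~\ref{t:structure}). Section~3 proves the separable reduction
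(Theorem~\ref{t:reduction}). The sources of the ideas used are listed in
Remarks~\ref{r:credit1} and~\ref{r:credit2}.

\section{Rich families and Asplund generators}

Banach spaces are real. ``Countable'' means at most countable, and increasing
sequences need not increase strictly. For a Banach space $Z$, let $B_Z$ be its
closed unit ball, $\cC(Z)$ the family of its countable subsets, and $\cS(Z)$ the
family of its closed separable subspaces. Following J.~M.~Borwein and
W.~B.~Moors \cite{bm}, a family $\cR\subset\cS(Z)$ is \emph{rich} if it is
\begin{itemize}
\item \emph{cofinal}: each member of $\cS(Z)$ lies in a member of $\cR$; and
\item \emph{$\sigma$-complete}: $\overline{\bigcup_i Z_i}\in\cR$ for each
increasing sequence $(Z_i)$ in $\cR$.
\end{itemize}

\begin{proposition}[\cite{bm}]\label{p:bm}
If $\cR_1,\cR_2\subset\cS(Z)$ are rich, then so is $\cR_1\cap\cR_2$.
\end{proposition}

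\begin{proof}
The $\sigma$-completeness is clear. Above a given member of $\cS(Z)$, choose an
increasing sequence with terms taken alternately from $\cR_1$ and $\cR_2$.
The closure of its union belongs to both families.
\end{proof}

Let $X$ be a Banach space. A \emph{rectangle} is a product $V\times Y$ with
$V\in\cS(X)$ and $Y\in\cS(X^*)$. A family of rectangles is called rich, or cofinal,
if it is so in $\cS(X\times X^*)$. Every member of $\cS(X\times X^*)$ lies in a
rectangle, so it is enough to test cofinality on rectangles. For $A\subset X$ and
$K\subset X^*$, we write $\csp A$ for the closed linear span of $A$, and
$K|_A:=\{x^*|_A:\ x^*\in K\}$. Bars denote norm closures, and products carry the
maximum norm.

The next lemma will be applied twice, with $k=0$ and with $k=3$.

\begin{lemma}\label{l:sup}
Let $X$ be a Banach space and $k\ge0$ an integer. Let $(\varphi_z)_{z\in X}$ be a
pointwise bounded family of real $1$-Lipschitz functions on
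$X\times X^*\times\R^k$, and put $\varphi_A:=\sup_{z\in A}\varphi_z$ for
$\emptyset\ne A\subset X$. Then the rectangles $V\times Y$ satisfying
\[
\varphi_V=\varphi_X\quad\text{on}\quad V\times Y\times\R^k
\]
form a rich family.
\end{lemma}

\begin{proof}
Each $\varphi_A$ is $1$-Lipschitz. Suppose that an increasing sequence of
rectangles $V_i\times Y_i$ satisfies
\begin{equation}\label{e:step}
\varphi_{V_{i+1}}=\varphi_X\quad\text{on}\quad V_i\times Y_i\times\R^k
\qquad(i\in\N),
\end{equation}
and let $V\times Y$ be the closure of its union. Since
$\varphi_{V_{i+1}}\le\varphi_V\le\varphi_X$, the continuous functions $\varphi_V$
and $\varphi_X$ agree on a dense subset of $V\times Y\times\R^k$. Hence
$V\times Y$ belongs to our family.

Every increasing sequence in the family satisfies \eqref{e:step}, and this proves
$\sigma$-completeness. For cofinality, start from any rectangle $V_1\times Y_1$.
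Given $V_i\times Y_i$, take a countable dense subset $D$ of
$V_i\times Y_i\times\R^k$. A supremum of reals is approached along a sequence, so
there is a countable $C\subset X$ with $\varphi_C=\varphi_X$ on $D$. By continuity,
\eqref{e:step} holds for $V_{i+1}:=\csp(V_i\cup C)$. Put $Y_{i+1}:=Y_i$ and
continue.
\end{proof}

The space $X$ is \emph{Asplund} if each continuous convex function $X\to\R$ has a
point of Fr\'echet differentiability. We use this property only through the
following lemma of I.~Namioka and R.~R.~Phelps, whose standard proof we include.

\begin{lemma}[\cite{np}]\label{l:slice}
If $X$ is Asplund, then every non-empty bounded set $K\subset X^*$ has non-empty
relatively weak$^*$ open subsets of arbitrarily small norm diameter.
\end{lemma}

\begin{proof}
The continuous convex function $p:=\sup_{x^*\in K}\la x^*,\cdot\ra$ is Fr\'echet
differentiable at some $x\in X$. So, given $\ee>0$, there is $t>0$ with
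$p(x+th)+p(x-th)\le2p(x)+t\ee$ for all $h\in B_X$. The set
$S:=\{x^*\in K:\ \la x^*,x\ra>p(x)-t\ee\}$ is non-empty and relatively weak$^*$
open. For $x^*,y^*\in S$ and $h\in B_X$,
\[
t\la x^*-y^*,h\ra=\la x^*,x+th\ra+\la y^*,x-th\ra-\la x^*+y^*,x\ra\le3t\ee .
\]
Thus $S$ has diameter at most $3\ee$.
\end{proof}

\begin{definition}[{\cite[Definition~2.2]{cf}}]
A mapping $G:\cC(X)\to\cC(X^*)$ is an \emph{Asplund generator} if
\begin{enumerate}
\item[(a)] $G(C)|_{\csp C}$ is dense in $(\csp C)^*$ for each $C\in\cC(X)$;
\item[(b)] $G(\bigcup_iC_i)=\bigcup_iG(C_i)$ for each increasing sequence $(C_i)$
in $\cC(X)$;
\item[(c)] the union of all the sets $G(C)$ is dense in $X^*$;
\item[(d)] $\csp G(C)$ depends only on $\csp C$.
\end{enumerate}
\end{definition}

\begin{theorem}[Main; {\cite[Theorem~2.3]{cf}}]\label{t:structure}
For a Banach space $X$, the following are equivalent.
\begin{enumerate}
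\item[(i)] $X$ is Asplund.
\item[(ii)] $X$ has an Asplund generator.
\item[(iii)] There is a rich family $\cA$ of rectangles such that, for each
$V\times Y\in\cA$, the restriction $x^*\mapsto x^*|_V$ maps $Y$ isometrically onto
$V^*$, and such that $V_1\subset V_2$ implies $Y_1\subset Y_2$ for all
$V_1\times Y_1,\ V_2\times Y_2\in\cA$.
\item[(iv)] There is a cofinal family of rectangles $V\times Y$ each of which
satisfies $Y|_V=V^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). For each $n\in\N$ we exhaust the ball $K^n_0:=nB_{X^*}$ by
transfinite induction. If $K^n_\alpha\neq\emptyset$, use Lemma~\ref{l:slice} to
choose a non-empty relatively weak$^*$ open set $S^n_\alpha\subset K^n_\alpha$ of
diameter at most $1/n$. Pick $x^*_{n,\alpha}\in S^n_\alpha$ and put
$K^n_{\alpha+1}:=K^n_\alpha\setminus S^n_\alpha$. At limit ordinals take
intersections. The sets $K^n_\alpha$ are weak$^*$ compact and strictly decrease,
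so the process stops at an ordinal $\lambda_n$ with $K^n_{\lambda_n}=\emptyset$.
For an arbitrary set $A\subset X$ define
\begin{equation}\label{e:G}
G(A):=\big\{x^*_{n,\alpha}:\ n\in\N,\ \alpha<\lambda_n,\
K^n_\alpha|_A\ne K^n_{\alpha+1}|_A\big\}.
\end{equation}
The last condition says that some $x^*\in K^n_\alpha$ agrees on $A$ with no element
of $K^n_{\alpha+1}$. We check four properties of $G$.

\smallskip
(1) \emph{$G(A)=G(\csp A)$.} Indeed, two functionals agree on $A$ if and only if
they agree on $\csp A$.

\smallskip
(2) \emph{$G(A)=\bigcup\{G(F):\ F\subset A\text{ finite}\}$.} The inclusion
``$\supset$'' is clear. Suppose that $x^*\in K^n_\alpha$ agrees on $A$ with no
element of $K^n_{\alpha+1}$. Then the weak$^*$ open sets
$\{y^*:\ \la y^*,a\ra\ne\la x^*,a\ra\}$, $a\in A$, cover $K^n_{\alpha+1}$. A finite
subcover gives a finite $F\subset A$ with $x^*_{n,\alpha}\in G(F)$.

\smallskip
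(3) \emph{If $A$ is countable, so is $G(A)$.} By (2) we may assume that $A$ is
finite. Fix $n$ and a countable base of $\R^A$. The sets $K^n_\alpha|_A$ are
compact in $\R^A$. So, for each $\alpha$ with
$K^n_\alpha|_A\ne K^n_{\alpha+1}|_A$, some basic set meets $K^n_\alpha|_A$ and
misses $K^n_{\alpha+1}|_A$. As the chain decreases, no basic set does this for two
different $\alpha$'s.

\smallskip
(4) \emph{$G(V)|_V$ is dense in $V^*$ for every closed subspace $V\subset X$.}
Let $v^*\in V^*$ and $n\ge\|v^*\|$. The set $H:=\{x^*\in X^*:\ x^*|_V=v^*\}$ is
weak$^*$ closed, and it meets $K^n_0$ by the Hahn--Banach theorem. By compactness,
the least $\beta$ with $H\cap K^n_\beta=\emptyset$ is not a limit ordinal, so
$\beta=\alpha+1$. Then $v^*\in K^n_\alpha|_V\setminus K^n_{\alpha+1}|_V$, whence
$x^*_{n,\alpha}\in G(V)$. Moreover $H$ meets $S^n_\alpha$, whence
$\big\|x^*_{n,\alpha}|_V-v^*\big\|\le1/n$. Here $n$ can be arbitrarily large.

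\smallskip
By (3), $G$ maps $\cC(X)$ into $\cC(X^*)$. Now (a) follows from (1) and (4),
(b) from (2), (c) from (2) and (4) with $V=X$, and (d) from (1).

\medskip
(ii)$\Rightarrow$(iii). Let $G$ be an Asplund generator. For $V\in\cS(X)$ put
$Y_V:=\csp G(C)$, where $C$ is any countable set with $\csp C=V$; by (d) the
choice does not matter. Given $V_1\subset V_2\subset\cdots$ in $\cS(X)$, the
corresponding sets $C_i$ can be chosen increasing. Property (b), which in
particular makes $G$ monotone, then gives
\begin{equation}\label{e:mono}
Y_{V_1}\subset Y_{V_2}\subset\cdots\qquad\text{and}\qquad
Y_{\overline{\bigcup_iV_i}}=\overline{\textstyle\bigcup_iY_{V_i}}\,.
\end{equation}
Hence $\cG:=\{V\times Y_V:\ V\in\cS(X)\}$ is $\sigma$-complete. It is also cofinal.
Indeed, given a rectangle $V_0\times Y_0$, property (c) provides
$C_1,C_2,\ldots\in\cC(X)$ with $Y_0\subset\overline{\bigcup_iG(C_i)}$, and then
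$V_0\times Y_0\subset V\times Y_V$ for $V:=\csp(V_0\cup\bigcup_iC_i)$.

Apply Lemma~\ref{l:sup} with $k=0$ and
$\varphi_z(x,x^*):=\la x^*,z\ra/\max\{1,\|z\|\}$. We get a rich family $\cN$ of
rectangles $V\times Y$ such that $\big\|x^*|_V\big\|=\|x^*\|$ for all $x^*\in Y$.
The family $\cA:=\cG\cap\cN$ is rich by Proposition~\ref{p:bm}, and it has the
required monotonicity by \eqref{e:mono}. For $V\times Y\in\cA$, restriction is an
isometry of the Banach space $Y$ into $V^*$. Its range is therefore closed, and
by (a) it is dense.

\medskip
(iii)$\Rightarrow$(iv) holds because rich families are cofinal.

\medskip
(iv)$\Rightarrow$(i). Each $Z\in\cS(X)$ lies in some $V$ with $Y|_V=V^*$ for a
separable $Y$. By the Hahn--Banach theorem $Z^*=Y|_Z$, so $Z^*$ is separable. A
Banach space all of whose separable subspaces have separable duals is Asplund
\cite[Theorem~2.34]{ph}.
\end{proof}

\begin{remark}\label{r:credit1}
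The tools in (i)$\Rightarrow$(ii) are classical. Transfinite removal of small
weak$^*$ open sets goes back to W.~Szlenk \cite{sz}. Looking at the last member of
such a chain that meets a given compact set is the idea behind the selection
theorems in \cite{jr,gms}. Step (3) is the Cantor--Baire stationarity argument.
The set of all extensions of $v^*$ is also the starting point of Stegall's proof
as presented in \cite{cf1}, which is the closest predecessor of ours. What we have
not seen before is formula \eqref{e:G}. The earlier constructions get countability
and property (d) from continuous mappings converging to a selector. With
\eqref{e:G} both come directly from the chain, and neither the selector nor these
mappings have to be built. In (ii)$\Rightarrow$(iii) the family $\cA$ is defined as
in \cite{cf}; only the verification is shorter.
\end{remark}

\begin{remark}
In \cite[proof of Theorem~6]{cf2}, a $1$-projectional skeleton and a projectional
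resolution of the identity in $X^*$ are derived from (iii). So these results, due to
W.~Kubi\'s \cite{ku} and to M.~Fabian and G.~Godefroy \cite{fg} respectively, need
no selection theorem either.
\end{remark}

\section{Separable reduction of Fr\'echet subdifferentials}

Let $X$ be a Banach space and let $f:X\to(-\infty,+\infty]$ be proper, that is, not
identically $+\infty$. If $f(x)<+\infty$, a functional $x^*\in X^*$ belongs to the
\emph{Fr\'echet subdifferential} $\partial_Ff(x)$ when for each $\ee>0$ there is
$\delta>0$ such that
\[
f(z)\ge f(x)+\la x^*,z-x\ra-\ee\|z-x\|
\quad\text{for all }z\in X\text{ with }\|z-x\|<\delta .
\]
If $f(x)=+\infty$, we put $\partial_Ff(x):=\emptyset$. No semicontinuity of $f$ is
assumed.

\begin{theorem}[Main; {\cite[Theorem~3.1]{cf}}]\label{t:reduction}
Let $X$ be an Asplund space and $f:X\to(-\infty,+\infty]$ a proper function. There
is a rich family $\cR$ of rectangles in $X\times X^*$ with the following properties.
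\begin{enumerate}
\item[(i)] If $V_1\times Y_1,\ V_2\times Y_2\in\cR$ and $V_1\subset V_2$, then
$Y_1\subset Y_2$.
\item[(ii)] For each $V\times Y\in\cR$, the restriction $x^*\mapsto x^*|_V$ maps $Y$
isometrically onto $V^*$.
\item[(iii)] For each $V\times Y\in\cR$ and each $v\in V$,
\[
\big(\partial_Ff(v)\cap Y\big)|_V=\big(\partial_Ff(v)\big)|_V=\partial_F(f|_V)(v).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For $z\in X$, let $E_z$ be the set of all
$(x,x^*,r,\ee,\delta)\in X\times X^*\times\R^3$ such that
\[
\|z-x\|\ge\delta\qquad\text{or}\qquad f(z)\ge r+\la x^*,z-x\ra-\ee\|z-x\| .
\]
This set is closed, because $f$ enters only through the constant $f(z)$. It contains
every point with $\delta=0$. So the $1$-Lipschitz functions
$\varphi_z:=\operatorname{dist}(\cdot,E_z)$ satisfy
$0\le\varphi_z(x,x^*,r,\ee,\delta)\le|\delta|$. Let $\cF$ be the rich family that
Lemma~\ref{l:sup} gives for them, and let $\cA$ be as in
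Theorem~\ref{t:structure}\,(iii). Then $\cR:=\cA\cap\cF$ is rich, and it inherits
(i) and (ii) from $\cA$.

Let $V\times Y\in\cR$ and $v\in V$. In (iii), both inclusions ``$\subset$'' are
immediate. Take $v^*\in\partial_F(f|_V)(v)$, so that $f(v)$ is finite, and use (ii)
to find $x^*\in Y$ with $x^*|_V=v^*$. It remains to show that
$x^*\in\partial_Ff(v)$.

Let $\ee>0$. By the definition of $\partial_F(f|_V)(v)$, there is $\delta>0$ such
that the point
\[
q:=(v,x^*,f(v),\ee,\delta)\in V\times Y\times\R^3
\]
lies in $E_z$ for every $z\in V$. Hence $\varphi_X(q)=\varphi_V(q)=0$. The sets
$E_z$ being closed, $q$ lies in $E_z$ for every $z\in X$. As $\ee>0$ was arbitrary,
this says precisely that $x^*\in\partial_Ff(v)$.
\end{proof}

\begin{remark}\label{r:credit2}
Treating $x^*$ as a variable and replacing $f(x)$ by a free real parameter $r$ are
ideas from \cite{cf}. Separable reduction of suprema is a standard technique, and
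Lemma~\ref{l:sup} is an elementary variant of the general scheme of M.~Fabian,
A.~Ioffe and J.~P.~Revalski \cite[Theorems~2.1 and~2.4]{fir}. The saving here comes
from applying it to $\operatorname{dist}(\cdot,E_z)$ instead of to difference
quotients.
\end{remark}

\begin{remark}
The family $\cF$ was constructed without the Asplund property. Thus, in any Banach
space, for $V\times Y\in\cF$, $v\in V$ and $x^*\in Y$, we have
$x^*\in\partial_Ff(v)$ if and only if $x^*|_V\in\partial_F(f|_V)(v)$, with the same
$\delta$ for each $\ee$. This is the counterpart of \cite[Theorem~4.9]{cf} for rich
families.
\end{remark}

\end{document}
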